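# Free monads in double categories by change of base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiore, Gambino and Kock proved that a double category with a cofolding admits the construction of free monads whenever its horizontal 2-category does. We give a short proof from the definitions. The double categories of endomorphisms and of monads are the images of the corresponding 2-categories under a single 2-functor that reverses 2-cells. The theorem follows because 2-functors preserve adjunctions.

## 1. Introduction

The following is the main theorem of Fiore, Gambino and Kock [FGK2, Theorem 9.6]. As there, double categories are strict. All terms are defined in Section 2.

**Theorem.** *Let $\mathbb D$ be a double category with a cofolding, and let $\mathbf K$ be its horizontal 2-category. Suppose that the forgetful 2-functor*
$$U\colon \mathrm{Mnd}\,\mathbf K\to\mathrm{End}\,\mathbf K$$
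*has a right 2-adjoint whose counit components have identity underlying 1-cells. Then the forgetful double functor*
$$\mathbb U\colon \mathbb M\mathrm{nd}\,\mathbb D\to\mathbb E\mathrm{nd}\,\mathbb D$$
*has a vertical left adjoint whose unit components have identity underlying vertical arrows.*

The hypothesis and the conclusion are what it means for $\mathbf K$ and $\mathbb D$, respectively, to *admit the construction of free monads* [FGK2, Definitions 9.1 and 9.4].

**Previous work.** The first result of this kind was [FGK1, Theorem 3.7], for framed bicategories with additional assumptions on coproducts and equalizers. The proof in [FGK2] is the only proof of the theorem above that I know. It extends the right 2-adjoint to a double functor and constructs a candidate unit. It then verifies a universal property for vertical arrows and another for squares, and applies a characterization of double adjunctions by universal squares.

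More recently, Aravantinos-Sotiropoulos, Tsantilas and Vasilakopoulou [ATV] have constructed free monads under colimit or local presentability hypotheses. Their results concern the ordinary categories of monads and endomorphisms with vertical maps, rather than the double adjunction.

**What is new.** The contribution is the proof. We construct a 2-functor
$$\mathbb D[-]\colon(\mathbf{2Cat}/\mathbf K)^{\mathrm{co}}\longrightarrow\mathbf{DblCat}_v$$
and show that it sends $U$ to $\mathbb U$. The hypothesis on the counit says that the given adjunction lies in the slice $\mathbf{2Cat}/\mathbf K$. Its image is the required adjunction, so no universal property has to be verified. The reversal of 2-cells, denoted "co", explains why a right adjoint becomes a left adjoint.

**Sources of the ingredients.** The construction $\mathbb D[-]$ is a relative version of Ehresmann's quintets [E]. The 2-functoriality of quintets and their relation to foldings are discussed by Fiore [F]. Adjunctions are transferred between quintet double categories in [FGK2, Corollary 6.19]. That result requires every horizontal arrow to come from a unique vertical arrow, and working over $\mathbf K$ is what removes this restriction.

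Our Lemma 2 reformulates [FGK2, Propositions 7.2 and 7.3]; see also [FGK1, Lemma 3.4] and [FGK2, Lemma 7.1]. We prove it in full, and none of these results is assumed.

## 2. Definitions

These are the definitions of [S, FGK1, FGK2], written as equations.

In a 2-category, juxtaposition denotes composition of 1-cells and whiskering, and a dot denotes vertical composition of 2-cells. Both are read from right to left.

In a double category, a typical square is
$$\begin{array}{ccc}
X&\xrightarrow{\ F\ }&Y\\
{\scriptstyle u}\big\downarrow&\alpha&\big\downarrow{\scriptstyle v}\\
X'&\xrightarrow[\ F'\ ]{}&Y'.
\end{array}\tag{$*$}$$
We write $[\alpha\mid\beta]$ for the composite with $\alpha$ to the left of $\beta$, and $[\alpha/\alpha']$ for the composite with $\alpha$ above $\alpha'$. Identity squares are written $1_F$ and $1_u$. The *horizontal 2-category* $\mathbf K$ of $\mathbb D$ consists of the objects, the horizontal arrows, and the squares whose vertical sides are identities.

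A *vertical transformation* $\sigma\colon S\Rightarrow T$ between double functors assigns a vertical arrow $\sigma_a\colon Sa\to Ta$ to each object $a$. To each horizontal arrow $f\colon a\to b$ it assigns a square $\sigma_f$ with top $Sf$, bottom $Tf$ and sides $\sigma_a,\sigma_b$. These must be natural with respect to vertical arrows and squares, and $f\mapsto\sigma_f$ must preserve horizontal composites and identities. Double categories, double functors and vertical transformations form a 2-category $\mathbf{DblCat}_v$. A *vertical adjunction* is an adjunction in it.

### Cofoldings

A *cofolding* on $\mathbb D$ assigns to each vertical arrow $u\colon X\to X'$ a horizontal arrow $u^*\colon X'\to X$, with $1^*=1$ and $(u'u)^*=u^*u'^*$. It also gives, for each boundary $(*)$, a bijection $\alpha\mapsto\hat\alpha$ from the squares with that boundary to the 2-cells
$$\hat\alpha\colon Fu^*\Rightarrow v^*F'$$
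of $\mathbf K$. The axioms are:

- **(C1)** $\alpha\mapsto\alpha$ if $u$ and $v$ are identities.
- **(C2)** $[\alpha\mid\beta]\mapsto\hat\beta F'\cdot G\hat\alpha$, where $G$ is the top of $\beta$.
- **(C3)** $[\alpha/\alpha']\mapsto v^*\hat\alpha'\cdot\hat\alpha\,u'^*$, where $u'$ is the left side of $\alpha'$.
- **(C4)** $1_u\mapsto 1_{u^*}$.

### The 2-categories of endomorphisms and monads

An object of $\mathrm{End}\,\mathbf K$ is a pair $(X,P)$ with $P\colon X\to X$. A 1-cell $(X,P)\to(Y,Q)$ is a pair $(F,\phi)$ with $F\colon X\to Y$ and $\phi\colon QF\Rightarrow FP$. Identities are $(1_X,1_P)$, and composition is
$$(G,\psi)(F,\phi)=(GF,\ G\phi\cdot\psi F).\tag{1}$$
A 2-cell $(F,\phi)\Rightarrow(F',\phi')$ is a 2-cell $\theta\colon F\Rightarrow F'$ of $\mathbf K$ such that
$$\theta P\cdot\phi=\phi'\cdot Q\theta.\tag{2}$$
The 2-cells compose as in $\mathbf K$.

The objects of $\mathrm{Mnd}\,\mathbf K$ are the monads $(X,P,\mu_P,\eta_P)$ in $\mathbf K$. Its 1-cells are the pairs $(F,\phi)$ satisfying
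$$\phi\cdot\mu_QF=F\mu_P\cdot\phi P\cdot Q\phi,\qquad \phi\cdot\eta_QF=F\eta_P.\tag{3}$$
Its 2-cells are again defined by (2).

### The double categories of endomorphisms and monads

The objects and horizontal arrows of $\mathbb E\mathrm{nd}\,\mathbb D$ are the objects and 1-cells of $\mathrm{End}\,\mathbf K$. A vertical arrow $(X,P)\to(X',P')$ is a pair $(u,\xi)$, where $\xi$ is a square of $\mathbb D$ with top $P$, bottom $P'$ and both sides $u$.

A square with top $(F,\phi)\colon(X,P)\to(Y,Q)$, bottom $(F',\phi')$, left side $(u,\xi)$ and right side $(v,\zeta)$ is a square $\alpha$ as in $(*)$ such that
$$\big[\,\phi\,/\,[\xi\mid\alpha]\,\big]=\big[\,[\alpha\mid\zeta]\,/\,\phi'\,\big].\tag{4}$$
Vertical arrows and squares compose as in $\mathbb D$.

The objects and horizontal arrows of $\mathbb M\mathrm{nd}\,\mathbb D$ are the objects and 1-cells of $\mathrm{Mnd}\,\mathbf K$. Its vertical arrows are the pairs $(u,\xi)$ satisfying
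$$[\mu_P/\xi]=\big[\,[\xi\mid\xi]\,/\,\mu_{P'}\big],\qquad[\eta_P/\xi]=[1_u/\eta_{P'}].\tag{5}$$
Its squares are again defined by (4).

## 3. The proof

Fix $\mathbb D$ and its cofolding. Let $\mathbf{2Cat}/\mathbf K$ be the strict slice 2-category. Its objects are 2-functors $p\colon\mathbf A\to\mathbf K$. Its 1-cells are 2-functors commuting with the projections to $\mathbf K$. Its 2-cells are 2-natural transformations whose components project to identities.

Given $p\colon\mathbf A\to\mathbf K$, define a double category $\mathbb D[\mathbf A]$ as follows.

- Its objects and horizontal arrows are the objects and 1-cells of $\mathbf A$.
- A vertical arrow $a\to a'$ is a pair $(u,s)$, where $u\colon pa\to pa'$ is a vertical arrow of $\mathbb D$ and $s\colon a'\to a$ is a 1-cell of $\mathbf A$ with $ps=u^*$.
- A square with top $f\colon a\to b$, bottom $f'\colon a'\to b'$, left side $(u,s)$ and right side $(v,t)$ is a 2-cell $\theta\colon fs\Rightarrow tf'$ of $\mathbf A$.

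The composite of $(u,s)$ followed by $(u',s')$ is $(u'u,ss')$. Squares compose by
$$[\theta\mid\chi]=\chi f'\cdot g\theta,\qquad[\theta/\theta']=t\theta'\cdot\theta s',\tag{6}$$
where $g$ is the top of $\chi$ and $(u',s')$ is the left side of $\theta'$. Identity squares are identity 2-cells. Since (6) is ordinary pasting in $\mathbf A$, the associativity, unit and interchange laws hold.

**Lemma 1.** *This construction is a 2-functor $\mathbb D[-]\colon(\mathbf{2Cat}/\mathbf K)^{\mathrm{co}}\to\mathbf{DblCat}_v$.*

*Proof.* For a 2-functor $S\colon\mathbf A\to\mathbf B$ over $\mathbf K$, let $\mathbb D[S]$ send $(u,s)$ to $(u,Ss)$ and act as $S$ on everything else. This is a double functor because $S$ preserves pasting, and it is functorial in $S$.

For a 2-natural transformation $\tau\colon S\Rightarrow T$ over $\mathbf K$, define $\mathbb D[\tau]\colon\mathbb D[T]\Rightarrow\mathbb D[S]$ as follows. Its component at $a$ is the vertical arrow
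$$(1_{pa},\tau_a)\colon Ta\to Sa.$$
Its component at $f\colon a\to b$ is the identity 2-cell of $(Tf)\tau_a=\tau_b(Sf)$. Naturality with respect to a vertical arrow $(u,s)$ and a square $\theta$ reads
$$(Ts)\tau_{a'}=\tau_a(Ss),\qquad(T\theta)\tau_{a'}=\tau_b(S\theta).$$
Both equations hold because $\tau$ is 2-natural. Horizontal composites and identities are preserved because a pasting of identity 2-cells is an identity.

Finally, $\tau\mapsto\mathbb D[\tau]$ preserves identities and whiskering and reverses composition. At objects this is read off from the formula $(1,\tau_a)$ and the composition rule for vertical arrows. At horizontal arrows, all the components involved are identity 2-cells. ∎

Regard $\mathrm{End}\,\mathbf K$ and $\mathrm{Mnd}\,\mathbf K$ as 2-categories over $\mathbf K$ by taking underlying objects, 1-cells and 2-cells.

**Lemma 2.** *There are isomorphisms of double categories*
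$$\mathbb E\mathrm{nd}\,\mathbb D\cong\mathbb D[\mathrm{End}\,\mathbf K],\qquad\mathbb M\mathrm{nd}\,\mathbb D\cong\mathbb D[\mathrm{Mnd}\,\mathbf K]$$
*that preserve underlying vertical arrows and identify $\mathbb U$ with $\mathbb D[U]$.*

*Proof.* In both cases take the identity on objects and horizontal arrows, and send
$$(u,\xi)\mapsto\big(u,(u^*,\hat\xi)\big),\qquad\alpha\mapsto\hat\alpha.$$
The cofolding is bijective on each boundary. So an equation between squares with the same boundary is equivalent to its image, which we compute using (C1)–(C4).

*Vertical arrows.* For fixed $u$, the squares $\xi$ correspond bijectively to the 2-cells $\hat\xi\colon Pu^*\Rightarrow u^*P'$. These are exactly the 1-cells $s=(u^*,\hat\xi)\colon(X',P')\to(X,P)$ of $\mathrm{End}\,\mathbf K$ over $u^*$. When $P$ and $P'$ are monads, the equations (5) become
$$\hat\xi\cdot\mu_Pu^*=u^*\mu_{P'}\cdot\hat\xi P'\cdot P\hat\xi,\qquad\hat\xi\cdot\eta_Pu^*=u^*\eta_{P'}.$$
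These are the equations (3) for $s$. So both maps are bijective on vertical arrows.

*Squares.* Equation (4) becomes
$$\hat\alpha P'\cdot\big(F\hat\xi\cdot\phi u^*\big)=\big(v^*\phi'\cdot\hat\zeta F'\big)\cdot Q\hat\alpha.$$
By (1), this is condition (2) for $\hat\alpha$ to be a 2-cell
$$(F,\phi)(u^*,\hat\xi)\Rightarrow(v^*,\hat\zeta)(F',\phi').$$
So both maps are bijective on squares.

*Composition.* By (C3), the square $[\xi/\xi']$ goes to $u^*\hat\xi'\cdot\hat\xi u'^*$. By (1), this is the 2-cell part of $(u^*,\hat\xi)(u'^*,\hat\xi')$, so composition of vertical arrows is preserved. For squares, (C2) and (C3) are the formulas (6). Identities are preserved by (C1) and (C4).

The two isomorphisms are given by the same formulas, so they identify $\mathbb U$ with $\mathbb D[U]$. ∎

**Proof of the Theorem.** Let $U\dashv R$ be the given 2-adjunction, with unit $\nu$ and counit $\varepsilon$. Let $p\colon\mathrm{End}\,\mathbf K\to\mathbf K$ be the projection.

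By hypothesis, the 2-natural transformation $p\varepsilon\colon pUR\Rightarrow p$ has identity components. Hence $pUR=p$, so $R$ and $\varepsilon$ lie over $\mathbf K$. Applying $p$ to the triangle identity $\varepsilon U\cdot U\nu=1_U$ shows that $\nu$ does too. Thus $U\dashv R$ is an adjunction in $\mathbf{2Cat}/\mathbf K$.

By Lemma 1, the vertical transformations
$$\mathbb D[\varepsilon]\colon 1\Rightarrow\mathbb D[U]\,\mathbb D[R],\qquad\mathbb D[\nu]\colon\mathbb D[R]\,\mathbb D[U]\Rightarrow1$$
satisfy the triangle identities. So $\mathbb D[R]$ is a vertical left adjoint of $\mathbb D[U]$, which is $\mathbb U$ by Lemma 2. The unit component at $(Y,Q)$ is $(1_Y,\varepsilon_{(Y,Q)})$, whose underlying vertical arrow is the identity. ∎

## 4. Comparison and remarks

The table shows what becomes of each step of the proof in [FGK2].

| Step in [FGK2] | Here |
|---|---|
| Induced cofoldings and the bijection on vertical arrows (Propositions 7.2, 7.3) | Lemma 2 |
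| Universal squares and characterizations of double adjunctions (Definition 4.1, Theorem 5.2) | Not needed |
| Passage to a horizontal double adjunction (Propositions 6.10, 9.5) | Not needed |
| Extension of $R$ and construction of the unit (Proposition 9.5, Theorem 9.6) | Instances of Lemma 1 |
| Universality of the unit for vertical arrows (Theorem 9.6) | Not needed |
| Universality of the unit for squares (Theorem 9.6) | Not needed |

The only computation involving endomorphisms or monads is the translation of their definitions in Lemma 2. The freeness hypothesis enters only in the proof of the Theorem itself.

**Change of base.** Let $\overline{\mathbb Q}\mathbf A$ be the double category of inverse quintets in $\mathbf A$ [FGK2, Example 6.6]. A cofolding is a double functor $\mathbb D\to\overline{\mathbb Q}\mathbf K$, and $\mathbb D[\mathbf A]$ is an explicit description of the pullback
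$$\mathbb D\times_{\overline{\mathbb Q}\mathbf K}\overline{\mathbb Q}\mathbf A.$$
So the free monad adjunction is obtained from $U\dashv R$ by taking inverse quintets and pulling back along the cofolding.

**The whole adjunction lies over $\mathbb D$.** Since $pUR=p$, the left adjoint leaves underlying objects, arrows and squares unchanged. By the formulas in Lemma 1 and by (C1), all components of the unit and counit, including their squares, lie over identities of $\mathbb D$.

**Pointed endomorphisms.** Define pointed endomorphisms and their maps by deleting $\mu$, and every equation that mentions it, from the definitions for monads. Lemma 2 translates the equations one at a time, so it holds for pointed endomorphisms too. The same proof therefore gives the Theorem with pointed endomorphisms in place of endomorphisms, in both the hypothesis and the conclusion.

## References

[ATV] V. Aravantinos-Sotiropoulos, T. Tsantilas and C. Vasilakopoulou, *On categories of monads and comonads in double categories*, arXiv:2606.26755 (2026).

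[E] C. Ehresmann, *Catégorie double des quintettes; applications covariantes*, C. R. Acad. Sci. Paris 256 (1963), 1891–1894.

[F] T. M. Fiore, *Pseudo algebras and pseudo double categories*, J. Homotopy Relat. Struct. 2 (2007), 119–170. arXiv:math/0608760.

[FGK1] T. M. Fiore, N. Gambino and J. Kock, *Monads in double categories*, J. Pure Appl. Algebra 215 (2011), 1174–1197. arXiv:1006.0797.

[FGK2] T. M. Fiore, N. Gambino and J. Kock, *Double adjunctions and free monads*, Cah. Topol. Géom. Différ. Catég. 53 (2012), 242–307. arXiv:1105.6206.

[S] R. Street, *The formal theory of monads*, J. Pure Appl. Algebra 2 (1972), 149–168.
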